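\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Character Degrees and the Index of the Fitting Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Moret\'o conjectured that the index of the Fitting subgroup of a finite group always divides a product of four irreducible character degrees. We show that no fixed number of degrees is enough: the alternating group $A_n$ needs $n^{1/4+o(1)}$ of them. We also show that large alternating composition factors are the only obstruction.
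\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\nu(G)$ be the least $k\ge1$ such that
\begin{equation}
 |G:F(G)|\ \text{ divides }\ \chi_1(1)\chi_2(1)\cdots\chi_k(1)
\tag{1.1}
\end{equation}
for some $\chi_1,\ldots,\chi_k\in\Irr(G)$, not necessarily distinct. Yang's proof of Qian's conjecture \cite{Yang2026} gives, for each $g\in G$, a character with $o(g)\chi(1)$ dividing $|G:\ker\chi|$. It thus keeps a degree small at several primes simultaneously. Condition (1.1) poses the opposite problem, that of making a few degrees large at all primes simultaneously.

Moret\'o and Wolf proved that $\nu(G)\le19$ for solvable $G$ \cite[Theorem~A]{MoretoWolf2004}. For arbitrary $G$, Yang and Qian showed that a bounded number of degrees suffices for any one prime \cite{YangQian2018}, and the inequality $|G:F(G)|\le\chi(1)^4$ holds for some $\chi\in\Irr(G)$ \cite{CHMN2015}. Moret\'o conjectured that $\nu(G)\le4$ for every finite group, and that $\nu(G)\le2$ for solvable groups \cite[Conjecture~C]{Moreto2022}. This is a divisibility form of Gluck's conjecture, whose original solvable case was recently proved by Zhang \cite{Zhang2026}. Among the simple groups in the Atlas, only $A_7$, $A_{13}$ and $M_{22}$ need more than three degrees; see \cite[Section~1]{Moreto2022}.

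We disprove the conjecture for arbitrary groups, with any constant in place of four. Throughout, the constants implied by $\ll$, $\gg$ and $O(\,\cdot\,)$ are absolute.

\begin{theorem}\label{thm:alt}
For $n\ge5$,
\[
 \frac{n^{1/4}}{(\log n)^{3/2}}\ \ll\ \nu(A_n)\ \ll\ \frac{n^{1/4}}{(\log n)^{1/2}}.
\]
\end{theorem}

The same upper bound holds for all finite groups, in terms of their alternating composition factors.

\begin{theorem}\label{thm:general}
Let $m\ge5$, and let $G$ be a finite group with no composition factor $A_n$ with $n>m$. Then
\[
 \nu(G)\ll\frac{m^{1/4}}{(\log m)^{1/2}}.
\]
\end{theorem}

Thus $\nu$ is bounded on a class of finite groups that is closed under taking composition factors if and only if the class contains only finitely many alternating groups. In that case the theorem of Yang and Qian holds for all primes at once, with a single bounded list of characters.

We also measure by how much (1.1) fails when $k$ is too small.

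\begin{theorem}\label{thm:gcd}
Let $D_k(n)$ be the largest divisor of $|A_n|$ that divides a product of $k$ irreducible character degrees of $A_n$. Uniformly for $k\ge1$ and $n\ge5$,
\[
 \log D_k(n)=n\log\min\{n,\,k^2\sqrt n\}+O(n\log\log n).
\]
\end{theorem}

In particular, for fixed $k$ one has $D_k(n)=|A_n|^{1/2+o(1)}$. On this scale, $k$ characters do no better than one.

The degree attached to a partition is divisible by a large power of $p$ essentially only when the boundary of the partition is unevenly distributed modulo $p$. The large sieve shows that this cannot happen for many small primes at once, and this gives the negative results. The bounds in the other direction come from explicit partitions for small primes and random partitions for large ones. For Theorem~\ref{thm:general} we pass to simple components, as in \cite{Yang2026}. Groups of Lie type are handled by semisimple characters, and the permutation action on the components by a coloring argument. We do not settle the assertion $\nu(G)\le2$ for solvable groups.

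\section{Degrees and cores}

Write $v_p$ for the $p$-adic valuation. We say that characters $\chi_1,\ldots,\chi_k$ \emph{cover} an integer if it divides $\chi_1(1)\cdots\chi_k(1)$. Every irreducible character degree of a normal subgroup or of a quotient of $G$ divides an irreducible character degree of $G$. We use this without further comment.

Let $\lambda$ be a partition of $n$, and let $f^\lambda$ be the degree of the corresponding irreducible character of $S_n$. This character restricts irreducibly to $A_n$ if $\lambda$ is not self-conjugate. Every irreducible character degree of $A_n$ divides some $f^\lambda$.

Let $(a_1,\ldots,a_d\mid b_1,\ldots,b_d)$ be the Frobenius coordinates of $\lambda$. We call the $a_i$ the arms and the $b_i$ the legs. Any two sets of $d$ nonnegative integers occur as the arms and legs of a unique partition, and
\[
 n=\sum_i(a_i+b_i+1),\qquad d\le\sqrt n.
\]
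Define $c:\mathbb Z\to\{0,1,-1\}$ by $c(a_i)=1$, $c(-b_i-1)=-1$, and $c(x)=0$ elsewhere. Then
\begin{equation}
 \sum_xc(x)=0,\qquad
 \sum_x\bigl(x+\tfrac12\bigr)c(x)=\sum_x\bigl|x+\tfrac12\bigr|\,|c(x)|=n.
\tag{2.1}
\end{equation}
For $e\ge2$, let $\kappa_e(\lambda)$ be the size of the $e$-core of $\lambda$. When $e$ is understood, put
\[
 c_r=\sum_{x\equiv r\ (\mathrm{mod}\ e)}c(x)\qquad(0\le r<e).
\]
The two formulas below are classical; see Macdonald \cite{Macdonald1971} and Garvan, Kim and Stanton \cite{GKS1990}.

\begin{lemma}\label{lem:core}
For every prime $p$,
\begin{equation}
 v_p(f^\lambda)=\sum_{j\ge1}\left\lfloor\frac{\kappa_{p^j}(\lambda)}{p^j}\right\rfloor.
\tag{2.2}
\end{equation}
For every $e\ge2$,
\begin{equation}
 \kappa_e(\lambda)=\sum_{r=0}^{e-1}T_r,\qquad\text{where}\quad
 T_r=\frac e2\,c_r^2+\Bigl(r-\frac{e-1}2\Bigr)c_r.
\tag{2.3}
\end{equation}
\end{lemma}

\begin{proof}
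The number of hook lengths of $\lambda$ divisible by $e$ is $(n-\kappa_e(\lambda))/e$; see \cite[Section~2.7]{JamesKerber1981}. Subtracting this from $\lfloor n/e\rfloor$ leaves $\lfloor\kappa_e(\lambda)/e\rfloor$. The hook length formula now gives (2.2).

Let $B=\{\lambda_i-i:i\ge1\}$. The function $c$ is the indicator function of $B$ minus that of the negative integers. Removing a rim hook of length $e$ replaces some $x\in B$ by $x-e\notin B$, and so changes no $c_r$. For the $e$-core, the set $B$ therefore meets $r+e\mathbb Z$ in $\{r+ej:j<c_r\}$. For either sign of $c_r$, this residue class contributes
\[
 \bigl(r+\tfrac12\bigr)c_r+\frac{e\,c_r(c_r-1)}2=T_r
\]
to $\sum(x+\frac12)c(x)$. Applying (2.1) to the core gives (2.3).
\end{proof}

Since $|c_r|\le c_r^2$ and $|r-\frac{e-1}2|<\frac e2$, we have
\begin{equation}
 \min\bigl\{r+\tfrac12,\ e-r-\tfrac12\bigr\}\,c_r^2\le T_r\le e\,c_r^2,
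 \qquad
 T_r\ge\frac e2\,|c_r|\,(|c_r|-1).
\tag{2.4}
\end{equation}
In particular, every $T_r$ is nonnegative.

\section{A large sieve inequality for character degrees}

For a finitely supported function $g:\mathbb Z\to\mathbb C$ and a real number $Q\ge2$, put
\[
 \|g\|^2=\sum_{p\le Q}\ \sum_{a=1}^{p-1}\Bigl|\sum_xg(x)\exp(2\pi i\,ax/p)\Bigr|^2,
\]
where $p$ runs over primes. Then $\|\cdot\|$ is a seminorm. If $g$ is supported on $L$ consecutive integers, the large sieve inequality \cite{MontgomeryVaughan1973} gives
\begin{equation}
 \|g\|^2\le(L+Q^2)\sum_x|g(x)|^2.
\tag{3.1}
\end{equation}

\begin{proposition}\label{prop:sieve}
Let $\lambda$ be a partition of $n$, and let $2\le Q\le n$. Then
\begin{equation}
 \sum_{p\le Q}p\,v_p(f^\lambda)\le(13\log_2n+49)\,n+50\,Q^2\sqrt n.
\tag{3.2}
\end{equation}
\end{proposition}

\begin{proof}
By (2.3), (2.4) and Parseval's identity modulo $p$,
\[
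 \kappa_p(\lambda)\le p\sum_{r=0}^{p-1}c_r^2
 =\sum_{a=0}^{p-1}\Bigl|\sum_xc(x)\exp(2\pi i\,ax/p)\Bigr|^2.
\]
The term $a=0$ vanishes by (2.1). Hence
\begin{equation}
 \sum_{p\le Q}\kappa_p(\lambda)\le\|c\|^2.
\tag{3.3}
\end{equation}

The support of $c$ can be spread over an interval of length about $n$, so we split it up before applying (3.1). Put $J=\lceil\frac12\log_2n\rceil$. Let $c^{(0)}$ be the restriction of $c$ to $|x+\frac12|\le\sqrt n$. For $1\le j\le J$, let $c^{(j)}$ be its restriction to
\[
 2^{j-1}\sqrt n<\bigl|x+\tfrac12\bigr|\le2^j\sqrt n.
\]
By (2.1), $c=\sum_jc^{(j)}$. Let $N_j$ be the size of the support of $c^{(j)}$. Put $m_0=n$, and for $j\ge1$ let $m_j$ be the sum of $|x+\frac12|$ over the support of $c^{(j)}$. Then
\[
 \sum_jm_j\le2n,\qquad
 N_j\le\frac{m_j}{2^{j-1}\sqrt n}\le2^{1-j}\sqrt n\qquad(0\le j\le J),
\]
where for $j=0$ we use $N_0\le2d\le2\sqrt n$. The function $c^{(j)}$ is supported on at most $3\cdot2^j\sqrt n$ consecutive integers. Thus (3.1) gives
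\[
 \|c^{(j)}\|^2\le6m_j+2^{1-j}Q^2\sqrt n.
\]
By the triangle and Cauchy--Schwarz inequalities,
\[
 \|c\|\le\sum_j\sqrt{6m_j}+Qn^{1/4}\sum_{j\ge0}2^{(1-j)/2}
 \le\sqrt{12(J+1)n}+5Qn^{1/4}.
\]
Since $J+1\le\frac12\log_2n+2$, it follows that
\begin{equation}
 \|c\|^2\le(12\log_2n+48)\,n+50\,Q^2\sqrt n.
\tag{3.4}
\end{equation}

Finally, every core of $\lambda$ has size at most $n$, so (2.2) gives
\[
 p\,v_p(f^\lambda)\le\kappa_p(\lambda)+\frac n{p-1}.
\]
We have $\sum_{p\le Q}1/(p-1)\le1+\log_2n$. Together with (3.3) and (3.4), this proves (3.2).
\end{proof}

\section{Alternating groups}

We now construct degrees that are divisible by large powers of prescribed primes. All the partitions used are not self-conjugate. They therefore give irreducible characters of $A_n$ that extend to $S_n$, which will matter in Section~7. Recall that $v_p(n!)\le2n/p$.

\begin{lemma}\label{lem:small}
Let $p\le n/100$ be prime. There is a non-self-conjugate partition $\lambda$ of $n$ with $10\,v_p(f^\lambda)\ge v_p(n!)$.
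\end{lemma}

\begin{proof}
Put $d=\lfloor\sqrt{n/p}\rfloor\ge10$. The partition whose arms and legs are both $0,p,\ldots,(d-1)p$ has size $pd(d-1)+d<n$. Increase its largest arm until the size is $n$, and call the result $\lambda$. This partition is not self-conjugate.

Take $e=p$. Each of the $d$ legs contributes $-1$ to $c_{p-1}$, and at most one arm contributes to it. Hence $|c_{p-1}|\ge d-1$. By (2.3) and (2.4),
\[
 \kappa_p(\lambda)\ge\frac p2(d-1)(d-2)>\frac p4(d+1)^2>\frac n4.
\]
Now (2.2) gives $v_p(f^\lambda)\ge n/(4p)-1\ge n/(5p)$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $n$ be sufficiently large, and let $k$ be an integer with $8\log n\le k\le\sqrt n$. There are non-self-conjugate partitions $\lambda^{(0)},\ldots,\lambda^{(k)}$ of $n$ such that
\[
 \sum_{i=0}^kv_p\bigl(f^{\lambda^{(i)}}\bigr)\ge v_p(n!)
 \qquad\text{for every prime }p\ge2^{17}\sqrt n/k.
\]
\end{lemma}

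\begin{proof}
Let $\lambda^{(0)}$ have all rows of length $\lceil\sqrt n\rceil+1$, except possibly the last. It has at most $\lceil\sqrt n\rceil$ rows, so it is not self-conjugate and its hook lengths are at most $3\sqrt n$. By the hook length formula, it deals with all primes $p>3\sqrt n$.

Put $w=\lfloor\sqrt n/2\rfloor-1$. For large $n$ we have $w\ge3\sqrt n/8$. Choose $\epsilon_0,\ldots,\epsilon_{w-1}$ independently and uniformly from $\{0,1\}$. Let $\lambda$ have legs $0,1,\ldots,w$ and arms
\[
 2i+\epsilon_i\quad(0\le i<w)\qquad\text{and}\qquad a_*,
\]
where $a_*$ is chosen to make the size equal to $n$. Then
\[
 n-a_*\le w^2+\frac{w(w+1)}2+w+1\le\frac32(w+1)^2\le\frac{3n}8.
\]
Thus $a_*>2w$, and $\lambda$ is a well-defined partition of $n$ that is not self-conjugate.

Fix a prime $p$ with $2^{17}\sqrt n/k\le p\le3\sqrt n$, and take $e=p$. Put
\[
 \rho=\min\{p,2w\},\qquad I=\{r\in\mathbb Z:\rho/4\le r\le3\rho/4-1\}.
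\]
Then $\rho\ge p/4$, $\rho\ge24$ and $|I|\ge\rho/2-2$. Let $r\in I$, and let $u$ be the number of integers in $[0,2w-1]$ that are congruent to $r$ modulo $p$. Considering the cases $p\le2w$ and $p>2w$ separately, we see that $u\ge w/\rho$.

Let $c_r'$ be $c_r$ with the contribution of $a_*$ omitted. The $u$ integers just counted lie in different pairs $\{2i,2i+1\}$. Hence $c'_r$ is a constant plus a binomial random variable with parameters $u$ and $1/2$. It takes each value with probability at most $\min\{1/2,1/\sqrt u\}$. The open interval $(-\sqrt u/8,\sqrt u/8)$ contains one integer if $u\le64$, and at most $3\sqrt u/8$ integers otherwise. Therefore
\begin{equation}
 \Pr\bigl(c_r'^{\,2}\ge u/64\bigr)\ge\frac12.
\tag{4.1}
\end{equation}

Let $N_p(\lambda)$ be the number of $r\in I$ for which the event in (4.1) occurs. We have $c_r=c'_r$ for all but one value of $r$. Moreover $\min\{r+\frac12,p-r-\frac12\}\ge\rho/4$ for $r\in I$. By (2.3) and (2.4),
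\begin{equation}
 \kappa_p(\lambda)\ge\frac\rho4\cdot\frac w{64\rho}\,\bigl(N_p(\lambda)-1\bigr)
 =\frac w{256}\bigl(N_p(\lambda)-1\bigr).
\tag{4.2}
\end{equation}

Now take independent copies $\lambda^{(1)},\ldots,\lambda^{(k)}$ of $\lambda$. The variables $N_p(\lambda^{(i)})/|I|$ lie in $[0,1]$ and have mean at least $1/2$. By Hoeffding's inequality \cite{Hoeffding1963},
\begin{equation}
 \sum_{i=1}^kN_p(\lambda^{(i)})\ge\frac{k|I|}4
\tag{4.3}
\end{equation}
fails with probability at most $\exp(-k/8)\le1/n$. There are at most $3\sqrt n$ primes under consideration, so some choice of the $\lambda^{(i)}$ satisfies (4.3) for all of them. Since $|I|/4-1\ge\rho/16\ge p/64$, it follows from (2.2), (4.2) and (4.3) that, for large $n$,
\[
 \sum_{i=1}^kv_p\bigl(f^{\lambda^{(i)}}\bigr)
 \ge k\Bigl(\frac w{2^{14}}-1\Bigr)\ge\frac{k\sqrt n}{2^{16}}\ge\frac{2n}p.
\]
This proves the lemma.
\end{proof}

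\begin{proposition}\label{prop:Alt}
There is an absolute constant $n_0\ge32$ such that, for $n>n_0$, the integer $n!$ is covered by $O\bigl(n^{1/4}(\log n)^{-1/2}\bigr)$ irreducible characters of $A_n$, all of which extend to $S_n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:large} with $k=\lceil n^{1/4}(\log n)^{-1/2}\rceil$. The primes not accounted for are $O\bigl(n^{1/4}(\log n)^{1/2}\bigr)$ in size. By Chebyshev's estimate there are $O(k)$ of them. For each one, take ten copies of the character given by Lemma~\ref{lem:small}.
\end{proof}

\section{Groups of Lie type}

We use the main result of Yang and Qian \cite{YangQian2018}. It states that there is an absolute constant $K_0$, which we take to be an integer, such that
\begin{equation}
 v_r(|G:F(G)|)\le K_0\max_{\chi\in\Irr(G)}v_r(\chi(1))
\tag{5.1}
\end{equation}
for every finite group $G$ and every prime $r$. In particular, $\nu(G)$ is finite.

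We also use the elementary identity
\begin{equation}
 v_r(x^j-1)=v_r(x-1)+v_r(j),
\tag{5.2}
\end{equation}
valid for an odd prime $r$, an integer $x\ne1$ with $x\equiv1\pmod r$, and $j\ge1$. As usual, $\PSL_n^\varepsilon(q)$ is the linear group for $\varepsilon=1$ and the unitary group for $\varepsilon=-1$.

The choice of two elements with almost coprime centralizer orders in the next proof is a familiar device; compare \cite{MSW1994}.

\begin{proposition}\label{prop:Lie}
If $S$ is a nonabelian simple group that is not alternating, then $\nu(S)\ll1$.
\end{proposition}

\begin{proof}
We may discard finitely many groups. So assume that $S=[H,H]$, where $H=\mathbf H^F$ and $\mathbf H$ is a simple algebraic group of adjoint type in characteristic $p$. Put $d=|H:S|$. The dual group $H^*$ is of simply connected type, and $|H^*|=|H|$.

By Lusztig's Jordan decomposition \cite[Section~2.6]{GeckMalle2020}, the irreducible character degrees of $H$ are the numbers
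\begin{equation}
 |H^*:C_{H^*}(s)|_{p'}\,\psi(1),
\tag{5.3}
\end{equation}
where $s\in H^*$ is semisimple and $\psi$ is a unipotent character of $C_{H^*}(s)$. Restriction to $S$ divides a degree by a divisor of $d$.

If the rank is bounded, there are boundedly many possibilities for the type of $C_{H^*}(s)$, for $\psi$, and for the divisor of $d$. Hence $S$ has boundedly many distinct character degrees. By (5.1), the list consisting of $K_0$ characters of each degree covers $|S|$.

We may therefore assume that $n\ge120$ and that $S$ is either $\PSL_n^\varepsilon(q)$ or a symplectic or orthogonal group of rank $n$ over $\mathbb F_q$. We choose coprime integers $e_1,e_2$ and semisimple elements $s_1,s_2\in H^*$ as follows.

Suppose first that $H^*=\SL_n^\varepsilon(q)$. Let $e_1,e_2$ be the two largest odd integers not exceeding $n$. By Zsigmondy's theorem there is a primitive prime divisor $\ell_i$ of $q^{e_i}-1$ if $\varepsilon=1$, or of $q^{2e_i}-1$ if $\varepsilon=-1$. Let $s_i$ have order $\ell_i$, act irreducibly on a subspace of dimension $e_i$, and act trivially on a complement. In the unitary case we take this decomposition to be orthogonal. Then $s_i$ has determinant $1$, and its centralizer in $\GL_n^\varepsilon(q)$ has order
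\[
 (q^{e_i}-\varepsilon)\,|\GL_{n-e_i}^\varepsilon(q)|,\qquad n-e_i\le3.
\]

In the other cases put $e_1=n-1$ and $e_2=n-2$, and let $\ell_i$ be a primitive prime divisor of $q^{2e_i}-1$. Take an isometry of order $\ell_i$ of the natural module for $H^*$ that acts irreducibly on a nondegenerate subspace of dimension $2e_i$ and trivially on the orthogonal complement. Here the subspace is of minus type in the orthogonal case, and for even $q$ we identify types $B_n$ and $C_n$. The centralizer of this isometry is the product of a cyclic group of order $q^{e_i}+1$ and the isometry group of a space of dimension at most $5$. Let $s_i$ be this element, or its lift of odd order if $H^*$ is a spin group.

In all cases, the odd part of $d\,|C_{H^*}(s_i)|_{p'}$ divides
\[
 t_i=(q^{2e_i}-1)(q^{12}-1)^4.
\]
Taking $\psi=1$ in (5.3) and restricting to $S$, we obtain $\alpha_i\in\Irr(S)$ such that
\begin{equation}
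 v_r(\alpha_i(1))\ge v_r(|H|)-v_r(t_i)
\tag{5.4}
\end{equation}
for every odd prime $r\ne p$.

Fix such a prime, and put $a=v_r(q^{12}-1)$. Suppose that $a=0$. Since $\gcd(q^{2e_1}-1,q^{2e_2}-1)=q^2-1$, some $t_i$ is prime to $r$. Suppose next that $a>0$, and choose $i$ with $r\nmid e_i$. By (5.2),
\[
 v_r(q^{2e_i}-1)\le v_r(q^{12e_i}-1)=a,
\]
so $v_r(t_i)\le5a$. As $n\ge120$, the order formula shows that $(q^{12}-1)^{10}$ divides $|H|$. In both cases (5.4) gives $2v_r(\alpha_i(1))\ge v_r(|S|)$ for some $i$.

Thus the odd part of $|S|$ is covered by two copies of $\alpha_1$, two copies of $\alpha_2$, and the Steinberg character. By (5.1), a further $K_0$ characters cover the $2$-part.
\end{proof}

The next lemma deals with outer automorphisms.

\begin{lemma}\label{lem:out}
Let $S$ be a nonabelian simple group. There is $\theta\in\Irr(S)$ whose stabilizer $J$ in $\Out(S)$ satisfies
\[
 v_r(|J|)\le2\,v_r(|S|)\qquad\text{for every prime }r\ge5.
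\]
\end{lemma}

\begin{proof}
If $\Out(S)$ is a $2$-group there is nothing to prove. So let $S$ be of Lie type over $\mathbb F_q$ with $q=p^f$, where $f$ is odd for the Suzuki and Ree groups. We use the description of $\Out(S)$ in \cite[Theorem~2.5.12]{GLS1998}. Its order divides $6df$, where $d$ is the order of the normal subgroup $O$ of outer diagonal automorphisms. If $S=\PSL_n^\varepsilon(q)$, then $O$ is cyclic of order $\gcd(n,q-\varepsilon)$. Otherwise $d\le4$.

Let $r\ge5$ be a prime dividing $d|S|$, and put $a=v_r(f)$. We claim that
\begin{equation}
 v_r(|S|)\ge\max\{a+1,\ v_r(d)\}.
\tag{5.5}
\end{equation}
If $r=p$, this is clear, because $q$ divides $|S|$ and $p\nmid d$. Let $r\ne p$, and write $q=q_0^{r^a}$. Then $q\equiv q_0\pmod r$. By (5.2), if $r$ divides $q^j\pm1$, then so does $r^{a+1}$. The prime $r$ divides a factor $q^j\pm1$ of the order formula, or else the factor $q^8+q^4+1$, which then has the same $r$-part as $q^{12}-1$. This proves (5.5) when $r\nmid d$. If $r\mid d$, then $S=\PSL_n^\varepsilon(q)$ with $n\ge5$, and the order formula gives
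\[
 v_r(|S|)\ge(n-2)\,v_r(q-\varepsilon).
\]
So (5.5) holds in this case too. Consequently $v_r(|\Out(S)|)\le2v_r(|S|)$ whenever $r\ge5$ divides $d|S|$.

Let $A$ be the cyclic group of field automorphisms whose order is the largest divisor of $f$ prime to $|S|$. Every prime divisor of $|\Aut(O)|$ divides $|S|$. Indeed, if $O\ne1$ then $6$ divides $|S|$, and for $S=\PSL_n^\varepsilon(q)$ every prime up to $n$ divides $|S|$, by Fermat's theorem and (5.5). Hence $A$ centralizes $O$. It also centralizes the field and graph automorphisms, so its image in $\Out(S)$ is central. This image contains the Sylow $r$-subgroup of $\Out(S)$ for every prime $r\ge5$ not dividing $|S|$.

By \cite[Proposition~2.6]{MoretoTiep2008}, a group acting faithfully and coprimely on a nonabelian simple group has a regular orbit on its irreducible characters. Choose $\theta$ in a regular orbit of $A$. Then $|J|$ is divisible by no prime $r\ge5$ that is prime to $|S|$.
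\end{proof}

\section{Multiple simple components}

For a finite group $X$, let $a(X)$ be the product of the orders of its composition factors isomorphic to some $A_n$ with $n>32$, counted with multiplicity. Thus $a(X)=a(Y)a(X/Y)$ for $Y\lhd X$.

Seress \cite{Seress1997} proved that if a primitive permutation group of degree $b>32$ does not contain $A_b$, then some subset has trivial setwise stabilizer. We combine this with the usual induction through a system of blocks, as in \cite{Dolfi2000}.

\begin{lemma}\label{lem:color}
Let $P\le\Sym(\Omega)$ with $\Omega$ finite. There is a coloring $\gamma:\Omega\to\{1,2,3\}$ whose stabilizer $P_\gamma$ satisfies
\begin{equation}
 v_r(|P_\gamma|)\le v_r(a(P))\qquad\text{for every prime }r>32.
\tag{6.1}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$, the case $|\Omega|\le1$ being trivial. Suppose that $\Omega$ is the disjoint union of nonempty $P$-invariant sets $\Omega_1$ and $\Omega_2$. Let $Y$ be the kernel of the action on $\Omega_2$. Apply induction to $Y$ on $\Omega_1$ and to $P/Y$ on $\Omega_2$. The union of the two colorings satisfies (6.1).

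Now let $P$ be transitive. Let $B$ be a minimal block of size $b>1$, allowing $B=\Omega$. Its stabilizer induces a primitive group $P^B$ on $B$. Let $Y$ be the kernel of the action of $P$ on the set of translates of $B$. By induction, this set has a coloring $\bar\gamma$ that satisfies (6.1) for $P/Y$.

We define colorings $\gamma_1,\gamma_2,\gamma_3$ of $B$. Suppose that $b>32$ and $P^B$ does not contain $A_b$. Take a subset of $B$ with trivial stabilizer in $P^B$, and let $\gamma_i$ give this subset and its complement the two colors other than $i$. In all other cases let $\gamma_i$ be constant with value $i$. Either way, the set of colors used by $\gamma_i$ determines $i$.

For each translate $B'$, fix an element of $P$ carrying $B$ to $B'$, and use it to transport $\gamma_{\bar\gamma(B')}$ to $B'$. This defines $\gamma$. An element that preserves $\gamma$ also preserves $\bar\gamma$. Hence $|P_\gamma|$ divides $|(P/Y)_{\bar\gamma}|\,|Y_\gamma|$, and it suffices to show that $v_r(|Y_\gamma|)\le v_r(a(Y))$.

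In the first case $Y_\gamma=1$. If $b\le32$, then $r\nmid|Y|$. In the remaining case $b>32$ and $P^B$ contains $A_b$. Then $Y$ induces $1$, $A_b$ or $S_b$ on each block. Every composition factor of $Y$ is therefore $A_b$ or $C_2$, and $v_r(|Y|)=v_r(a(Y))$.
\end{proof}

The alternating factors left over in (6.1) can lie at any depth in the group. They are treated together by the following lemma, which rests on the standard extension of characters to wreath products; compare \cite[Lemma~1.3]{Mattarei1995}.

\begin{lemma}\label{lem:extend}
For each $n>n_0$, let $\alpha_n\in\Irr(A_n)$ extend to $S_n$. Let $G$ be a finite group, and let $t_n$ be the multiplicity of $A_n$ as a composition factor of $G$. Then $G$ has an irreducible character of degree $\prod_{n>n_0}\alpha_n(1)^{t_n}$.
\end{lemma}

\begin{proof}
We may assume that $G\ne1$. Let $M$ be a minimal normal subgroup. By induction, $G/M$ has a character $\chi$ as required for $G/M$. We are done unless $M\cong A_n^t$ with $n>n_0$. In that case
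\[
 \Aut(M)=S_n\wr S_t.
\]
This group acts on the $t$th tensor power of an $S_n$-module extending $\alpha_n$. Composing with $G\to\Aut(M)$ gives a character $\beta$ of $G$ of degree $\alpha_n(1)^t$ whose restriction to $M$ is irreducible. By Gallagher's theorem \cite[Corollary~6.17]{Isaacs1976}, $\beta\chi$ is irreducible.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
We may assume that $n$ is large. The upper bound follows from Proposition~\ref{prop:Alt}. Suppose that $k$ characters cover $|A_n|$. Their degrees divide $f^{\lambda^{(1)}},\ldots,f^{\lambda^{(k)}}$ for suitable partitions $\lambda^{(i)}$ of $n$. For every odd prime $p\le n$,
\[
 \sum_{i=1}^kp\,v_p\bigl(f^{\lambda^{(i)}}\bigr)\ge p\,v_p(n!)\ge p\lfloor n/p\rfloor>n-p.
\]
Summing over $p\le Q$ and applying Proposition~\ref{prop:sieve}, we obtain
\begin{equation}
 (\pi(Q)-1)(n-Q)\le k\bigl((13\log_2n+49)\,n+50\,Q^2\sqrt n\bigr).
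\tag{7.1}
\end{equation}
Take $Q=n^{1/4}(\log n)^{1/2}$. Then
\[
 k\gg\frac{\pi(Q)}{\log n}\gg\frac{n^{1/4}}{(\log n)^{3/2}}.\qedhere
\]
\end{proof}

\begin{remark}
Inequality (7.1) gives explicit counterexamples. For $n=10^{20}$ and $Q=10^5$ we have $\pi(Q)=9592$, and the right side is less than $963kn$. Thus $\nu(A_n)\ge10$ for this $n$. We have not tried to find the least $n$ with $\nu(A_n)>4$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $h=m^{1/4}(\log m)^{-1/2}$, so that $h\gg1$. By (5.1), the part of $|G:F(G)|$ involving primes up to $n_0$ is covered by $K_0\pi(n_0)$ characters. It remains to find $O(h)$ characters that deal with all primes $r>n_0$.

Let $R$ be the solvable radical of $G$. Then $F(R)=F(G)$. By \cite[Theorem~A]{MoretoWolf2004}, $|R:F(R)|$ is covered by $19$ irreducible characters of $R$, and hence by $19$ irreducible characters of $G$. Passing to $G/R$, we may assume that $R=1$ and $G\ne1$.

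Let $N=L_1\times\cdots\times L_t$ be the socle of $G$, where the $L_i$ are nonabelian simple. Let $K=\bigcap_iN_G(L_i)$ and $P=G/K$. Then $P$ acts faithfully on $\{L_1,\ldots,L_t\}$. Since $C_G(N)=1$, the group $K/N$ embeds in $\prod_i\Out(L_i)$.

By Theorem~\ref{thm:alt} and Proposition~\ref{prop:Lie}, we have $\nu(L_i)\ll h$ for all $i$. Taking products of characters of the $L_i$, we see that $|N|$ is covered by $O(h)$ irreducible characters of $N$, and hence of $G$.

Choose $\theta_i\in\Irr(L_i)$ as in Lemma~\ref{lem:out}, and put $\theta=\theta_1\times\cdots\times\theta_t$. Then $v_r(|I_K(\theta):N|)\le2v_r(|N|)$. If $\chi\in\Irr(G)$ lies over $\theta$, then $|K:I_K(\theta)|$ divides $\chi(1)$ by Clifford's theorem. Hence
\begin{equation}
 v_r(|K:N|)\le v_r(\chi(1))+2v_r(|N|).
\tag{7.2}
\end{equation}

Next, color the components by $\gamma$ as in Lemma~\ref{lem:color}. Each $L_i$ has at least three distinct character degrees, by \cite[Corollary~12.6]{Isaacs1976}. Let $\varphi_i\in\Irr(L_i)$ have the $\gamma(L_i)$th smallest of these degrees, and put $\varphi=\varphi_1\times\cdots\times\varphi_t$. If an element of $I_G(\varphi)$ carries $L_i$ to $L_j$, then $L_i\cong L_j$ and $\varphi_i(1)=\varphi_j(1)$. So $\gamma(L_i)=\gamma(L_j)$, and therefore $I_G(\varphi)K/K\le P_\gamma$. If $\chi'\in\Irr(G)$ lies over $\varphi$, then $|P:P_\gamma|$ divides $\chi'(1)$. By (6.1),
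\begin{equation}
 v_r(|P|)\le v_r(\chi'(1))+v_r(a(P)).
\tag{7.3}
\end{equation}

The characters $\chi$ and $\chi'$ do not depend on $r$. Combining (7.2) and (7.3), we have for all primes $r>n_0$
\begin{equation}
 v_r(|G|)\le3v_r(|N|)+v_r(\chi(1))+v_r(\chi'(1))+v_r(a(G)).
\tag{7.4}
\end{equation}

Only composition factors $A_n$ with $n_0<n\le m$ contribute to the last term. By Proposition~\ref{prop:Alt}, there is $k\ll h$ such that each of these orders $|A_n|$ is covered by characters $\alpha_{n,1},\ldots,\alpha_{n,k}$ that extend to $S_n$. Here shorter lists are filled out with principal characters. For each $j\le k$, Lemma~\ref{lem:extend} gives an irreducible character of $G$ of degree $\prod_n\alpha_{n,j}(1)^{t_n}$. These $k$ characters cover the $r$-part of $a(G)$ for every $r>n_0$. The theorem now follows from (7.4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
We may assume that $n$ is large. Put $\ell=\log n$. We use the estimates of Mertens and Chebyshev in the form
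\begin{equation}
 \sum_{p\le x}v_p(n!)\log p=n\log x+O(n)\qquad(2\le x\le n).
\tag{7.5}
\end{equation}

For the upper bound, put $y=k\ell^2$ and $z=\sqrt n/(k\ell)$. If $y\ge z$, then $k^2\sqrt n\ge n/\ell^3$, and the trivial bound $\log D_k(n)\le n\log n$ is enough. Suppose that $y<z$. By (7.5), the primes outside $(y,z]$ contribute at most
\[
 n\log y+n\log(n/z)+O(n)=n\log(k^2\sqrt n)+3n\log\ell+O(n)
\]
to $\log D_k(n)$. Now let $Q=2^iy$ with $i\ge1$ and $Q<2z$. By Proposition~\ref{prop:sieve}, the primes in $(Q/2,Q]$ contribute
\[
 \ll\frac{k\ell}Q\bigl(n\ell+Q^2\sqrt n\bigr).
\]
Summing over $i$, we find that the primes in $(y,z]$ contribute
\[
 \ll k\ell\Bigl(\frac{n\ell}y+z\sqrt n\Bigr)=2n.
\]
This proves the upper bound.

For the lower bound we may assume that $k\le n^{1/4}$, since $D_k(n)$ is nondecreasing in $k$. The group $A_n$ has at most $2^n$ irreducible characters. Its largest degree is therefore at least $(|A_n|/2^n)^{1/2}$, and
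\[
 \log D_1(n)\ge n\log\sqrt n-O(n).
\]
This suffices when $k\le40\ell$. Let $k>40\ell$. By Lemma~\ref{lem:large}, applied with $\lfloor k/2\rfloor-1$ in place of $k$, at most $k/2$ characters cover the $p$-part of $|A_n|$ for all $p\ge2^{19}\sqrt n/k$. By Lemma~\ref{lem:small}, at most $k/2$ further characters do the same for all $p\le k/20$. These two ranges are disjoint, so (7.5) gives
\[
 \log D_k(n)\ge n\log k+n\log(k\sqrt n)-O(n).\qedhere
\]
\end{proof}

\end{document}
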